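# On the Cost of Imperfect Rationality in Scheduling Unrelated Machines

Claude

*Autonomous unpublished manuscript*

**Abstract.** Scheduling on $n$ unrelated machines is the standard test of what incentives cost in algorithm design. For perfectly rational agents the answer is known: the best approximation ratio is $n$ for deterministic mechanisms and $(n+1)/2$ for fractional ones. Obviously strategyproof (OSP) mechanisms also work for agents who cannot reason about contingencies. To our knowledge, it was open whether any OSP mechanism has a finite ratio for this problem.

We prove that none does, even with two machines, randomization and fractional allocations. We also determine how the ratio grows. If processing times lie in $[1,h]$ and $h\ge n\ln^2 n$, the optimal ratio is $\Theta(\sqrt{nh})$, and a deterministic mechanism that queries each machine at most once attains it. For fractional mechanisms our bounds are tight for all $n$ and $h$. The lower bound comes from carrying the pivots of Ferraioli and Ventre from one dimension to many: with many jobs, a typical type has a pivot close to it, and this forces the mechanism to behave like an online algorithm.

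## 1 Introduction

Many systems assign work to participants who alone know how long it will take them. Mechanism design asks for protocols that allocate the work well and make honesty each participant's best course. Nisan and Ronen [19] chose scheduling on unrelated machines as the model problem. Each of $n$ machines has a private processing time for each job, and the designer wants to minimize the makespan.

For strategyproof mechanisms, this problem is now well understood. The VCG mechanism has ratio $n$ [19], and Christodoulou, Koutsoupias and Kovács [7] proved that no deterministic mechanism does better. Fractional mechanisms achieve $(n+1)/2$ [6]. Recent work shows that this value is also a lower bound for fractional and truthful-in-expectation mechanisms [3, 17, 25]; see also [2].

These guarantees assume that agents can recognize a dominant strategy, which requires reasoning case by case about what the others might do. Li [16] introduced *obviously strategyproof* (OSP) mechanisms to remove this assumption. Whenever an agent moves in such a mechanism, the worst result of honesty is at least as good as the best result of a deviation.

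Much is known about OSP for agents with one private parameter. Ferraioli, Meier, Penna and Ventre [10] characterized it by the absence of negative cycles in a graph over type profiles. Ferraioli, Penna and Ventre [11] connected it to greedy algorithms for binary outcomes. Ferraioli and Ventre [12] treated general outcomes and proved that the best ratio on *related* machines is $n$. For binary allocation in auctions, the cost of OSP is studied in [1].

Less is known for multi-parameter agents. Bade and Gonczarowski [4] ruled out exact welfare maximization for additive bidders. Ron [21] showed that deterministic mechanisms for these bidders cannot beat an ascending auction for the grand bundle, while Ron and Schoepflin [22] obtained constant ratios with randomization. These positive results discard bidders or leave items unsold, whereas a schedule must place every job. OSP task allocation has also been studied in other models [15, 24]. For the problem of Nisan and Ronen, we know of no finite OSP upper bound, and of no lower bound beyond the linear ones above.

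**Our Contribution.** We show that no OSP mechanism has a finite ratio, and we quantify the loss. Let processing times lie in $[1,h]$, and put
$$\lambda=\ln\min\{n,h\},\qquad \rho=\min\{\sqrt{nh},\,h/\lambda\}.$$
Note that $\rho=\sqrt{nh}$ whenever $h\ge n\ln^2n$.

- With enough jobs, every OSP mechanism has ratio $\Omega(\rho)$. This holds for randomized and fractional mechanisms, with no restriction on payments (Theorem 3).
- A deterministic integral mechanism has ratio $1+\sqrt{2nh}$, and a deterministic fractional one has ratio $O(\rho)$ (Theorem 6).
- The ratio is unbounded even for two machines whose processing times are i.i.d. from a known distribution (Theorem 4).
- For deterministic integral mechanisms, it is unbounded already with two jobs (Theorem 5).

Our starting point is the main idea of [12]. Suppose a mechanism has separated some types, called *pivots*, from the types that an agent may still have. Cycles of length four through the pivots then limit how the agent's allocation may depend on later answers. The limit is weak only if the pivots are far away. In one dimension, a greedy mechanism can keep all pivots on one side, and so avoids these cycles.

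With many jobs there is no such escape. By concentration of measure, once a mechanism has excluded a noticeable share of a machine's types, almost every type has a pivot nearby. The machine's allocation is then almost uncorrelated with what the remaining machines have to say. In effect, the mechanism is an online algorithm in which machines arrive one at a time (Theorem 2).

Other ingredients also have precedents. We view allocations as gradients of an indirect cost function, as in Rochet [20]. Utility guarantees are used in [8] and [18] to turn dominant-strategy mechanisms into simultaneous protocols. Our hard instances use a dilemma familiar from online cost minimization [9], and a harmonic sum as in online matching [14]. The payments in our mechanism induce the proportional-share threshold of Singer [23].

## 2 Preliminaries and Notation

There is a set $N$ of $n\ge2$ machines, and there are $m$ jobs. The private *type* of machine $i$ is a vector $t_i\in[1,h]^m$ of processing times, where $h\ge3$. An *allocation* is a nonnegative matrix $x$ with $\sum_i x_{ij}=1$ for each job $j$. It is *integral* if all entries are $0$ or $1$. Its *makespan* is $\max_i t_i\cdot x_i$. We write $\mathrm{OPT}(t)$ for the least makespan of an integral allocation.

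On a profile $t$, a mechanism returns an allocation $x(t)$ and payments $p(t)\in\mathbb R^n$. If machine $i$ has type $y$, her net cost for this outcome is
$$c_i(y;t)=y\cdot x_i(t)-p_i(t).$$

**Extensive-form Mechanisms and Obvious Strategyproofness.** As in [10, 12], a deterministic mechanism is given by an *implementation tree*. Each node $u$ carries a product $\prod_i D_i^{(u)}$ of nonempty sets of types, whose elements are the profiles *compatible* with $u$. At an internal node, one machine $i(u)$ is queried, and the children of $u$ partition her set $D_{i(u)}^{(u)}$. Every profile reaches a leaf, which fixes the allocation and the payments.

Two profiles *diverge* at $u$ if they are compatible with different children of $u$. The mechanism is *OSP* if
$$c_i(t_i;t)\le c_i(t_i;r)\qquad\text{whenever $t$ and $r$ diverge at a node that queries $i$.}\tag{1}$$
We may restrict each machine to a finite set of types, deleting unreached nodes and skipping nodes with a single child. The result is a finite tree that still satisfies (1). All our lower bounds use such restrictions.

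A *randomized* OSP mechanism is a distribution over deterministic ones. Its ratio is the supremum, over profiles, of the expected makespan divided by $\mathrm{OPT}$. Allocations may be fractional unless we say otherwise.

**Cycles.** The OSP-graph of machine $i$ joins two profiles if they diverge at a node that queries $i$ [10]. Adding (1) along a cycle cancels the payments. For a cycle of length two, this gives
$$(t_i-r_i)\cdot\big(x_i(t)-x_i(r)\big)\le0.\tag{2}$$

**Concentration.** Let $F$ be a function of $m$ independent variables that changes by at most $c$ when one variable changes. The Efron–Stein inequality gives $\operatorname{Var}F\le mc^2$ [5, Chapter 3]. By Chebyshev's inequality,
$$\Pr\big[\,|F-\mathbb EF|>c\,m^{2/3}\big]\le m^{-1/3}.\tag{3}$$

**Observation 1 (Large sets are near).** *Let $y$ have $m$ independent coordinates, and let $\Pr[y\in G]>m^{-1/3}$. With probability at least $1-m^{-1/3}$, the vector $y$ is within Hamming distance $2m^{2/3}$ of $G$.*

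*Proof.* Let $F$ be the Hamming distance from $y$ to $G$. Since $\Pr[F=0]>m^{-1/3}$, inequality (3) forces $\mathbb EF\le m^{2/3}$. Apply (3) again. ∎

## 3 The Reduction

In this section, all machines have the same finite domain $D\subseteq[1,h]^m$. We first show what a single pivot implies. We then state a necessary condition for OSP, which is proved in Section 4. Finally, we define online behaviour and derive it from that condition.

**Pivots.** The following is a multi-dimensional version of the notion in [12].

**Definition 1 (Pivot).** Let $t$ be compatible with an internal node $u$ and with its child $w$, and let $i=i(u)$. A *pivot* for $t$ at $u$ is any type in $D\setminus D_i^{(w)}$.

**Lemma 1 (Pivot bound).** *Let $\tilde t_i$ be a pivot for $t$ at $u$. For every profile $r$ compatible with $u$,*
$$c_i(t_i;t)\le c_i(t_i;r)+\|t_i-\tilde t_i\|_1.$$

*Proof.* If $r$ is not compatible with $w$, the claim follows from (1). Otherwise, let $\tilde t=(\tilde t_i,t_{-i})$. This profile does not reach $w$. It therefore diverges from $t$ at a node $v$ that queries $i$, where $v$ is $u$ or an ancestor of $u$. Since $r$ reaches $w$, the profiles $\tilde t$ and $r$ also diverge at $v$. By (1),
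$$c_i(t_i;t)\le c_i(t_i;\tilde t)\qquad\text{and}\qquad c_i(\tilde t_i;\tilde t)\le c_i(\tilde t_i;r).$$
Adding these inequalities gives
$$c_i(t_i;t)-c_i(t_i;r)\le(t_i-\tilde t_i)\cdot\big(x_i(\tilde t)-x_i(r)\big).$$
The entries of the last factor lie in $[-1,1]$. ∎

The proof follows the path $t\to\tilde t\to r$ in the OSP-graph. This path and its counterpart from $r$ back to $t$ form the four-cycle of [12].

**A Necessary Condition.** Fix the types of some machines. The next theorem says that one of the others *commits*: her allocation is an approximate supergradient of a function that depends only on the fixed types.

**Theorem 1.** *Consider a deterministic OSP mechanism. Let $0<\gamma\le1/3$ and $m>\gamma^{-3}$. Fix the types of a set $E\subsetneq N$ of machines. Let the other types be random, where each $t_i$ has independent coordinates and different machines may be correlated.*

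*For each $i\notin E$, there are a set $A_i\subseteq D$ with $\Pr[t_i\in A_i]\ge1-\gamma$ and a function $\Phi_i:\mathbb R^m\to\mathbb R$ that is $1$-Lipschitz in the $\ell_1$ norm, with the following property. With probability at least $1-2m^{-1/3}$, some machine $i\notin E$ satisfies*
$$\Phi_i(y)-\Phi_i(t_i)\le(y-t_i)\cdot x_i(t)+2h\,m^{2/3}\qquad\text{for all }y\in A_i.\tag{4}$$

**Online Behaviour.** We apply this theorem to random instances with a little noise in every entry.

**Definition 2 (Smoothed prior).** A smoothed prior consists of a finite set $\Sigma$ of labels, base times $\tau:\Sigma\to[1,h-1]$, a distribution $\mathcal P$ on $\Sigma^n$, and an integer $K\ge1$. Each job $j$ independently draws a label vector $\ell^j=(\ell_{1j},\dots,\ell_{nj})$ from $\mathcal P$. The *noises* $s_{ij}$ are uniform on $\{0,\dots,K\}$, and independent of each other and of the labels. The processing times are
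$$t_{ij}=\tau(\ell_{ij})+s_{ij}/K.$$

An online algorithm decides what to give a machine after seeing her labels and those of earlier machines. It cannot favour jobs according to the labels of later machines. The next definition asks for this up to a small error.

**Definition 3 (Blind machines, online instances).** Let $i\notin E$. For a *test* $g:\Sigma^n\to\{0,1\}$, write
$$g_j=g(\ell^j),\qquad \bar g_j=\mathbb E\big[g_j\mid(\ell_{kj})_{k\in E\cup\{i\}}\big].$$
On a given instance, machine $i$ is *$\varepsilon$-blind after $E$* if every test satisfies
$$\sum_j x_{ij}(t)\,g_j\le\sum_jx_{ij}(t)\,\bar g_j+\varepsilon m.$$
The instance is *$\varepsilon$-online* for the mechanism if the machines can be ordered so that each is $\varepsilon$-blind after the set of her predecessors.

**The Proof.** We can now state and prove the reduction.

**Theorem 2.** *Fix $n$, $h$, numbers $\varepsilon,\delta\in(0,1)$, and a smoothed prior with $K\ge4/\varepsilon$. There is an $m_0$ such that, for all $m\ge m_0$ and every deterministic OSP mechanism, the instance is $\varepsilon$-online with probability at least $1-\delta$.*

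*Proof.* Let $Q$ be the number of triples $(E,i,g)$ with $i\notin E$. It does not depend on $m$. Put $\gamma=\delta/(2Q)$.

Fix $E\subsetneq N$, and condition on the labels and noises of the machines in $E$. Jobs remain independent, so Theorem 1 supplies sets $A_i$ and functions $\Phi_i$.

For each $i\notin E$ and each test $g$, we build a second type $y$ for machine $i$. Given the instance, draw independent bits $g'_j$ with means $\bar g_j$, and let $z_j=g'_j-g_j$. Define
$$y_j=\begin{cases}t_{ij}+z_j/K&\text{if }s_{ij}+z_j\in\{0,\dots,K\},\\ t_{ij}&\text{otherwise.}\end{cases}$$

We claim that $y$ has the same conditional law as $t_i$. To see this, condition also on the labels of machine $i$. The bits $g_j$ and $g'_j$ are then independent with equal means, so $z_j$ is symmetric. The variables $z_j$ and $s_{ij}$, over all $j$, are mutually independent. Each noise thus takes one step of a Markov chain with a symmetric transition matrix, and stays uniform. This proves the claim.

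Consider the following four events.

1. $y\in A_i$.
2. $|\Phi_i(y)-\Phi_i(t_i)|\le2h\,m^{2/3}$.
3. At most $2m/K+m^{2/3}$ jobs have $s_{ij}\in\{0,K\}$.
4. $\sum_jx_{ij}(t)(g'_j-\bar g_j)\le m^{2/3}$.

The first fails with probability at most $\gamma$. The second fails with probability at most $2m^{-1/3}$, by (3) applied to $\Phi_i(y)$ and $\Phi_i(t_i)$, which have the same mean. Each of the last two fails with probability at most $m^{-1/3}$, again by (3); for the fourth, condition on the whole instance.

Now take a union bound. Except with probability
$$Q\big(\gamma+4m^{-1/3}\big)+2^{n+1}m^{-1/3},$$
the four events hold for all triples, and the conclusion of Theorem 1 holds for all $E$. For large $m$, this probability is at most $\delta$, whatever the mechanism.

Assume all these events hold. Given $E$, let $i$ satisfy (4), and let $g$ be any test. By (4) and the first two events,
$$(y-t_i)\cdot x_i(t)\ge-4h\,m^{2/3}.$$
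We have $K(y_j-t_{ij})=z_j$, except possibly for the jobs counted in the third event, where the two sides differ by at most $1$. Hence
$$\sum_jx_{ij}(t)\,z_j\ge-\frac{2m}K-(4Kh+1)m^{2/3}.$$
Since $g_j-\bar g_j=(g'_j-\bar g_j)-z_j$, the fourth event gives
$$\sum_jx_{ij}(t)(g_j-\bar g_j)\le\frac{2m}K+(4Kh+2)m^{2/3}\le\varepsilon m$$
for large $m$. So for every $E\subsetneq N$, some machine is $\varepsilon$-blind after $E$. Starting from $E=\emptyset$ and adding such a machine repeatedly produces the required order. ∎

## 4 Proving that Some Machine Commits

This section proves Theorem 1. For $i\notin E$, let $\mu_i$ be the law of $t_i$. We follow the branch of the tree along which the mechanism learns almost nothing about the machines outside $E$.

**Definition 4 (Main path).** The main path starts at the root. At a node that queries a machine in $E$, it follows her fixed type. At a node that queries $i\notin E$, it moves to the child $w$ with $\mu_i(D_i^{(w)})\ge1-\gamma$, and stops if there is no such child. It also stops at a leaf.

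At most one child can qualify, because $\gamma<1/2$. The path depends on the fixed types and on the laws $\mu_i$, but not on the realized types outside $E$. Let $u$ be its last node, and define
$$A_i=D_i^{(u)},\qquad\Phi_i(y)=\min\{c_i(y;r): r\text{ is compatible with }u\}.$$
By construction, $\mu_i(A_i)\ge1-\gamma$ for all $i\notin E$. Each $\Phi_i$ is a minimum of affine functions with coefficients in $[0,1]$, so it is $1$-Lipschitz in the $\ell_1$ norm.

**Lemma 2 (Nearby pivots).** *Suppose that $u$ is internal, and let $i=i(u)$. The probability that $t$ reaches $u$ and has no pivot at $u$ within $\ell_1$ distance $2h\,m^{2/3}$ of $t_i$ is at most $2m^{-1/3}$.*

*Proof.* Since the path stopped at $u$, we have $i\notin E$. The sets $D_i^{(w)}$, for children $w$ of $u$, each have measure less than $1-\gamma$. Their total measure is at least $1-\gamma$.

We choose a union $G$ of these sets such that $\mu_i(G)\ge\gamma$ and $\mu_i(D\setminus G)\ge\gamma$. If one of the sets has measure at least $\gamma$, take it alone. Otherwise, add sets until the measure first reaches $\gamma$. It is then below $2\gamma\le1-\gamma$.

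By Observation 1, except with probability $2m^{-1/3}$, the type $t_i$ is within Hamming distance $2m^{2/3}$ of both $G$ and $D\setminus G$. If $t$ reaches $u$, then whichever of these two sets does not contain $t_i$ consists of pivots. Each differing coordinate adds at most $h$ to the $\ell_1$ distance. ∎

*Proof of Theorem 1.* Exclude the event in Lemma 2. There are three cases.

**Case 1: $t$ leaves the main path before $u$.** It does so at a node $v$ that queries some $i\notin E$. Then $t$ diverges at $v$ from every profile compatible with $u$. By (1),
$$c_i(t_i;t)\le\Phi_i(t_i).$$
Given $y\in A_i$, choose a profile $r$ compatible with $u$ that has $r_i=y$. Applying (1) with the roles of $r$ and $t$ exchanged gives
$$\Phi_i(y)\le c_i(y;r)\le c_i(y;t).$$
Since $c_i(y;t)-c_i(t_i;t)=(y-t_i)\cdot x_i(t)$, inequality (4) follows.

**Case 2: $t$ reaches $u$, and $u$ is a leaf.** Take any $i\notin E$. Then $\Phi_i(y)=c_i(y;t)$ for all $y$, and (4) is immediate.

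**Case 3: $t$ reaches $u$, and $u$ is internal.** Take $i=i(u)$. Since $t$ is compatible with $u$, we have $\Phi_i(y)\le c_i(y;t)$ for all $y$. Lemma 2 provides a nearby pivot, so Lemma 1 gives
$$c_i(t_i;t)\le\Phi_i(t_i)+2h\,m^{2/3}.$$
Together these yield (4). ∎

## 5 Machine Scheduling

We now derive the lower bounds, and then give mechanisms that match the first of them.

**Many jobs.** Our main result is the following.

**Theorem 3.** *For all $n\ge2$, $h\ge3$ and sufficiently large $m$, every randomized OSP mechanism has ratio at least $\rho/200$. In particular, when processing times are unrestricted, no OSP mechanism has a finite ratio for any $n\ge2$.*

Consider the following setting. Let
$$\theta=\min\{\sqrt{nh},\,h-1\},\qquad q=1/\theta,\qquad\varepsilon=q/(36n),\qquad K=\lceil4/\varepsilon\rceil.$$
Note that $q\le1/2$. The labels are *fast*, *medium* and *slow*, with base times $1$, $\theta$ and $h-1$.

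With probability $q$, a job is *hard* and has no fast machine. Otherwise, one uniformly random machine is fast for it. Independently, a uniformly random machine is drawn, and she is medium for the job unless she is already fast. All remaining machines are slow.

**Observation 2 (Typical instances).** *With probability tending to $1$ as $m\to\infty$:*

1. *$\mathrm{OPT}\le4m/n$;*
2. *at least $(q-\varepsilon)m$ jobs are hard;*
3. *each machine is medium for at most $(q/n+\varepsilon)m$ hard jobs.*

*Proof.* Give each hard job to its medium machine, and every other job to its fast machine. The expected load of a machine is at most
$$\frac mn\big(2(1-q)+q(\theta+1)\big)\le\frac{3m}n.$$
All three claims now follow from the law of large numbers. ∎

A machine that is early in the order cannot tell a hard job from a job whose fast machine is still to come. We quantify this with
$$\pi_k=\frac q{q+(1-q)k/n},\qquad 0\le k\le n-1.$$

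**Observation 3 (Hard jobs are hidden).** *Suppose that machine $i$ is $\varepsilon$-blind after $E$, and that $k$ machines lie outside $E\cup\{i\}$. Let $M$ be the makespan. Of the hard jobs for which she is medium, she receives a total amount of at most $\pi_kM/\theta+\varepsilon m$. Of those for which she is slow, she receives at most $\pi_kM/(h-1)+\varepsilon m$.*

*Proof.* If some machine in $E\cup\{i\}$ is fast for a job, the job is not hard. If none is, their labels depend only on the independent draw of the medium machine. The conditional probability that the job is hard is then $\pi_k$.

Let $g$ test whether a job is hard and $i$ is medium for it. Then $\bar g_j\le\pi_k$ if $i$ is medium for $j$, and $\bar g_j=0$ otherwise. Her load is at most $M$, so she receives a total amount of at most $M/\theta$ of the jobs for which she is medium. Blindness gives the first bound. The second is proved in the same way. ∎

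**Observation 4 (Bounds on $\pi_k$).** *We have $\pi_k\le4q$ for $k\ge n/2$, and $\sum_{k=0}^{n-1}\pi_k\le1+3qn\lambda$.*

*Proof.* Since $q\le1/2$, we have $\pi_k\le2qn/(2qn+k)$, which gives the first claim. For the second, $\pi_0=1$, and the sum $\sum_{k=1}^{n-1}1/(2qn+k)$ has two upper bounds. Comparison with an integral gives $\ln(1+\theta/2)\le\ln h$. Dropping the term $2qn$ gives $\sum_{k=1}^{n-1}1/k\le\log_2n\le\frac32\ln n$. The sum is therefore at most $\frac32\lambda$. ∎

*Proof of Theorem 3.* Fix a deterministic OSP mechanism. By Theorem 2 and Observation 2, for large $m$ the instance is both $\varepsilon$-online and typical with probability at least $9/10$. The threshold on $m$ does not depend on the mechanism. Consider such an instance, and let $M$ be the makespan.

All hard jobs must be allocated. To bound the amounts given to medium machines, use Observation 2 for the last $\lceil n/2\rceil\le2n/3$ machines in the order. For the first $\lfloor n/2\rfloor$ machines, use Observation 3 with $\pi_k\le4q$. To bound the amounts given to slow machines, use Observations 3 and 4 for all machines. This gives
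$$qm\le\frac{2qm}3+\frac{2nqM}\theta+\frac{(1+3qn\lambda)M}{h-1}+(2n+1)\varepsilon m.$$
The last term is at most $qm/12$. Rearranging and dividing by $qn$,
$$\frac m{4n}\le M\left(\frac2\theta+\frac\theta{n(h-1)}+\frac{3\lambda}{h-1}\right).$$
Since $h-1\ge2h/3$ and $\lambda\ge\ln2$, the three terms in parentheses are at most $4.5/\rho$, $1.5/\rho$ and $4.5/\rho$, respectively. Hence
$$M\ge\frac{\rho m}{44n}\ge\frac\rho{176}\,\mathrm{OPT}.$$

So every deterministic OSP mechanism has $\mathbb E[M/\mathrm{OPT}]\ge\rho/200$ under the prior. The same holds for every distribution over such mechanisms, and some profile attains at least this average. ∎

**Independent processing times.** The prior above correlates the machines. Correlation is not needed to rule out a finite ratio.

**Theorem 4.** *Let $n=2$ and $h\ge16$. There is a distribution on $[1,h]$ with the following property. If all processing times are drawn independently from it and $m$ is large, every randomized OSP mechanism has expected makespan at least $\frac1{40}h^{1/4}\,\mathbb E[\mathrm{OPT}]$.*

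*Proof.* Let $\kappa=h^{-1/4}\le1/2$, $\varepsilon=\kappa^3/4$ and $K=\lceil4/\varepsilon\rceil$. Each entry is independently medium with probability $\kappa$, slow with probability $\kappa^2$, and fast otherwise. The base times are $\sqrt h$, $h-1$ and $1$, respectively.

The smaller of a job's two processing times has expectation at most
$$2+(\kappa+\kappa^2)^2(\sqrt h+1)+\kappa^4h<6.$$
Thus $\mathbb E[\mathrm{OPT}]\le6m$.

Fix a deterministic OSP mechanism. For large $m$, two things hold together with probability at least $9/10$. The instance is $\varepsilon$-online. Also, for either machine, at least $(\kappa^3-\varepsilon)m$ jobs are medium for her and slow for the other machine.

Consider these jobs for the first machine in the order, and let $M$ be the makespan. By blindness, she receives at most $\kappa^2M/\sqrt h+\varepsilon m=M/h+\varepsilon m$ of them. The other machine receives at most $M/(h-1)\le2M/h$. Therefore $\kappa^3m/2\le3M/h$, that is, $M\ge h^{1/4}m/6$. Taking expectations, and averaging over the mechanism's randomness, completes the proof. ∎

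**Two jobs.** With one job and finite domains, a descending-price auction is optimal and OSP. A second job already makes the deterministic ratio $\Omega(h^{1/3})$. As in [4, 21], we show that no machine can be queried first.

**Theorem 5.** *Let $n\ge2$ and $m=2$. If $\alpha\ge2$ is an integer and $h\ge4\alpha^3$, no deterministic integral OSP mechanism has ratio less than $\alpha$.*

*Proof.* Suppose that one does. Put $b=2\alpha^2$ and $T=4\alpha^3$. Let
$$X=\big\{(y,z):y\in\{1,\dots,T\},\ z\in\{b,2b\}\big\}\cup\{(1,\alpha)\},$$
and let $X'$ be obtained from $X$ by exchanging the two coordinates. Restrict machines 1 and 2 to $X\cup X'$, and fix every other machine at $(T,T)$. The domain contains both $(\alpha,1)$ and $(b,T)$.

Let one of the first two machines have a type in $X$. Whether she receives job 2 depends on the other machine.

- If the other has type $(\alpha,1)$, she does not receive job 2. For her type $(1,\alpha)$, the optimum is $1$. For her other types, the optimum is at most $\alpha+1\le2\alpha$, while job 2 takes her at least $2\alpha^2$.
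- If the other has type $(b,T)$, she receives job 2. The optimum is at most $2b$, while job 2 takes every other machine $T=2b\alpha$.

The allocation is not constant, so the root of the restricted tree queries machine 1 or machine 2. Let $(y,z)$ and $(y',z')$ be types in $X$ with $z-z'>|y-y'|$. Complete them to profiles in which the first type receives job 2 and the second does not. The left side of (2) is then at least $z-z'-|y-y'|>0$. So the root cannot separate these two types.

This links $(y,2b)$ with $(y',b)$ whenever $|y-y'|\le1$, and it links $(1,b)$ with $(1,\alpha)$. Hence all of $X$ lies in one child of the root. By symmetry, so does all of $X'$. Both sets contain $(b,b)$, so the root separates no types, a contradiction. ∎

**Matching mechanisms.** Theorem 2 suggests that little is lost by visiting the machines in order. Our mechanism does so, and pays each machine less for every additional job she picks. Let $H_s=1+\frac12+\dots+\frac1s$, with $H_0=0$.

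> **Mechanism $\mathcal M(\beta,\eta)$.** The parameters are $\beta>0$ and shares $\eta_1,\dots,\eta_n\ge0$ that sum to $1$, with $\eta_n>0$. Write $\eta_{>i}=\sum_{k>i}\eta_k$.
>
> Let $B=\beta\max\{1,m/n\}$, and let $R_1$ be the set of all jobs. For $i=1,\dots,n$:
>
> 1. Give machine $i$ the fraction $\eta_i$ of every job in $R_i$, and pay her $h\eta_i|R_i|$.
> 2. If $i<n$, let her choose a set $S_i\subseteq R_i$. Give her the remaining fraction $\eta_{>i}$ of every job in $S_i$, and pay her a further $\eta_{>i}BH_{|S_i|}$. Set $R_{i+1}=R_i\setminus S_i$.

Every job is fully allocated, and the allocation is integral when $\eta_n=1$. An honest machine chooses a set $S$ that maximizes $BH_{|S|}-\sum_{j\in S}t_{ij}$, with ties broken by a fixed rule.

**Theorem 6.** *The mechanism $\mathcal M(\beta,\eta)$ is OSP, its payments are nonnegative, and an honest machine never has positive net cost. For suitable parameters, it is integral with ratio at most $1+\sqrt{2nh}$. For other parameters, it is fractional with ratio at most $7h/\lambda$.*

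*Proof.* A machine is queried at most once, and her answer fixes her allocation and payment. She picks her best answer, so (1) holds. The first payment covers her cost for the compulsory share, and she may always choose $S_i=\emptyset$.

Let $i<n$. Since neither removing nor adding a job improves $S_i$,
$$t_{ij}\le\frac B{|S_i|}\ \ \text{for }j\in S_i,\qquad t_{ij}\ge\frac B{|S_i|+1}\ \ \text{for }j\in R_{i+1}.$$
By the first inequality, step 2 gives her a load of at most $B$. Moreover, $B\le\beta\,\mathrm{OPT}$, because all processing times are at least $1$.

Fix an optimal integral allocation. By the second inequality, it places at most $(|S_k|+1)\mathrm{OPT}/B$ jobs of $R_i$ on a machine $k<i$. The sets $S_k$ are disjoint. So the number of jobs of $R_i$ that it places on machines before $i$ is at most
$$\frac{m+n}B\,\mathrm{OPT}\le\frac{2n}\beta\,\mathrm{OPT}.\tag{5}$$

For the integral bound, take $\eta_n=1$ and $\beta=\sqrt{2nh}$. Machine $n$ receives $R_n$. Those jobs of $R_n$ that the optimum also gives her contribute at most $\mathrm{OPT}$ to her load. By (5), the others contribute at most $(2nh/\beta)\mathrm{OPT}=\beta\,\mathrm{OPT}$. The ratio is therefore at most $1+\beta$.

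For the fractional bound, take $\beta=\sqrt h$ and
$$\eta_i=\frac1{Z\,(2n/\beta+n-i+1)},\qquad Z=\sum_{k=1}^n\frac1{2n/\beta+k}.$$
The optimum places at most $\mathrm{OPT}$ jobs on any machine. With (5), this gives $|R_i|\le(2n/\beta+n-i+1)\mathrm{OPT}$. Step 1 thus contributes at most $(h/Z)\mathrm{OPT}$ to any load. Comparing $Z$ with an integral and using the concavity of the logarithm,
$$Z\ge\ln\Big(1+\frac n{1+2n/\beta}\Big)\ge\ln\Big(1+\frac{\min\{n,\beta\}}3\Big)\ge\frac13\ln\big(1+\min\{n,\beta\}\big)\ge\frac\lambda6.$$
The ratio is at most $\sqrt h+6h/\lambda$. This is at most $7h/\lambda$, because $\lambda\le\sqrt h$. ∎

Assigning the jobs in round-robin order, with no queries, has ratio at most $h$. Combining this with Theorems 3 and 6 gives the following.

**Corollary 1.** *Let the number of jobs be arbitrary. The optimal ratio of fractional OSP mechanisms is $\Theta(\rho)$. The optimal ratio of integral OSP mechanisms is $\Theta(\sqrt{nh})$ when $h\ge n\ln^2n$, and is always between $\Omega(\rho)$ and $O(\min\{\sqrt{nh},h\})$. All these statements hold for both deterministic and randomized mechanisms.*

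## 6 Conclusions

On related machines, obvious strategyproofness costs a factor of $n$ [12]. On unrelated machines, no function of $n$ bounds its cost. Pivots explain both facts: in one dimension they force a mechanism to be greedy, and in many dimensions they force it to be online. Theorem 2 does not refer to the makespan, so it applies equally to other objectives for agents with additive costs.

Some quantitative questions remain. For integral mechanisms with $h<n\ln^2n$, our bounds differ by a factor of up to $O(\lambda)$. For two jobs and deterministic integral mechanisms, the right exponent of $h$ lies between $1/3$ and $1/2$. Finally, our randomized lower bound uses a number of jobs that grows with $h$. Can randomization give a ratio independent of $h$ when both $n$ and $m$ are fixed?
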